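# Holes of arbitrary size in surface dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any smooth diffeomorphism of a closed surface, and let $H$ be any hole with piecewise smooth boundary. We prove that the entropy of the set of orbits avoiding $H$ depends continuously on $(f,H)$. When positive, this entropy is approximated by horseshoes disjoint from $\overline H$ and is attained by only finitely many ergodic measures. No smallness, Markov, transversality, genericity or hyperbolicity assumption is made. For Anosov maps and the baker's map we also obtain Hölder continuity and the escape rate formula for large holes. Finally, for the baker's map with an algebraic hole, the dimension of the survivor set is computable, but whether it vanishes is undecidable.

## 1. Introduction

Glendinning and Sidorov determine which interval holes for the doubling map leave a survivor set of positive dimension. Their holes are large and non-Markov, and their method uses the order of the interval. The wider problem, with which their paper opens, is to understand how holes affect chaotic systems. We treat this problem in dimension two.

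### Previously known results

*Dimension one.* Continuity of entropy and dimension in the hole is due to Urbański (1986–87); see also Labarca–Moreira (2006). Hölder continuity is due to Carminati–Tiozzo (2017) and Bandtlow–Rugh (2018). Finiteness of the set of ergodic measures of maximal entropy follows from Hofbauer's theory (1979–81). Clark, Allaart–Kong and Komornik–Steiner–Zou extended the Glendinning–Sidorov classification to other interval maps.

*Dimension two.* The general results I know restrict either the hole or the measure.

- Chernov–Markarian (1997) treat Anosov maps with Markov holes. Chernov–Markarian–Troubetzkoy (1998, 2000) and Demers–Liverani (2008) treat small holes.
- Bundfuss–Krüger–Troubetzkoy (2011) prove generic finite type results for Axiom A maps. Demers–Wright (2012) prove Hölder continuity of the escape rate for small holes, and its variational formula for Anosov maps under generic conditions.
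- Demers–Wright–Young (2012) allow general holes, but use only measures assumed to approach the boundary slowly.
- Cerqueira–Matheus–Moreira (2018) and Lima–Moreira–Villamil, following Moreira, prove continuity of dimension for sublevel sets of generic functions on horseshoes.
- Clark–Hare–Sidorov (2018) began the two-dimensional Glendinning–Sidorov problem, with convex holes for the baker's map.

*Without a hole*, Theorems 1(b–d) and 2 below are theorems of Katok [K], Newhouse [N], Sarig [S] and Buzzi–Crovisier–Sarig [BCS1]. Buzzi (2009) proved analogous results for piecewise affine homeomorphisms.

To my knowledge, the four theorems below are new. I have not been able to search the literature.

### Definitions

Let $M$ be a closed connected surface, smoothly embedded in a Euclidean space, where we measure distances and angles. A *hole* is an open set $H\ne\emptyset,M$. Put
$$J(H)=\{x: f^nx\notin H\ \text{for all } n\in\mathbb Z\},\qquad h(f,H)=h_{\rm top}(f|J(H)).$$
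The empty set has entropy and dimension zero. Let
$$H^{\varepsilon}=\{x:d(x,H)<\varepsilon\},\qquad H^{-\varepsilon}=\{x:d(x,M\setminus H)>\varepsilon\}.$$
An open set $H'$ is *$\varepsilon$-close* to $H$ if $H^{-\varepsilon}\subset H'\subset H^\varepsilon$. Continuity at $H$ refers to all such $H'$, however irregular. *Hölder at $H$* means that the error is $O(\varepsilon^\gamma)$ for some $\gamma>0$.

A set is *$\eta$-flat* if its diameter is at most $\eta$ and any two of its chords, viewed as lines, make an angle at most $\eta$. A set is *weakly tame* if, for every $\eta>0$, it is a finite union of $\eta$-flat sets. It is *tame* if $O(\eta^{-A})$ sets suffice as $\eta\to0$, for some $A$.

Finite unions of compact regular $C^1$ arcs are weakly tame. Finite unions of compact regular $C^{1+\alpha}$ arcs, or of arcs convex in a chart, are tame: cut them into pieces of small length and small turning. In particular, bounded semialgebraic plane sets have tame boundary.

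### Results

**Theorem 1.** *Let $f$ be a $C^2$ diffeomorphism of $M$, and let $\partial H$ be tame.*

*(a) For every ergodic measure of positive entropy, almost every orbit misses $\partial H$ and satisfies $|n|^{-1}\log d(f^nx,\partial H)\to0$ as $|n|\to\infty$.*

*(b) There is a countable Markov shift with a continuous equivariant map into $J(H)$, through which every ergodic measure of positive entropy on $J(H)$ lifts with the same entropy.*

*(c) If $h(f,H)>0$, it is the supremum of the entropies of horseshoes disjoint from $\overline H$.*

*(d) The function $h$ is lower semicontinuous at $(f,H)$, for the $C^1$ topology on maps. If $f$ is $C^\infty$, it is continuous there for the $C^\infty$ topology.*

Thus holes on the boundary of chaos have zero entropy. This is the general form of the strict inequality $b<\chi(a)$ in Glendinning and Sidorov's theorem.

**Theorem 2.** *Let $f$ be $C^\infty$, and let $\partial H$ lie in finitely many compact $C^\infty$ arcs. If $h(f,H)>0$, then $J(H)$ has a finite, nonzero number of ergodic measures of maximal entropy.*

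The baker's map is the natural extension of the doubling map. We define it by the shift on $\{0,1\}^{\mathbb Z}$ and the coding
$$\pi\omega=(x,y)=\Big(\sum_{n\ge0}\omega_n2^{-n-1},\ \sum_{n\ge1}\omega_{-n}2^{-n}\Big)\in M=[0,1]^2 .$$
Vertical strips correspond to the holes of Glendinning and Sidorov.

By a *hyperbolic system* we mean the baker's map, a $C^2$ Anosov diffeomorphism of $\mathbb T^2$, or a horseshoe of a $C^2$ surface diffeomorphism. Each has a finite Markov coding $\pi:\Sigma\to M$. For these systems put
$$X(H)=\{\omega:\pi\sigma^n\omega\notin H\ \text{for all }n\},\qquad J(H)=\pi X(H).$$
Write $P_H$ for the pressure on $X(H)$ and $\lambda(\nu)$ for the unstable Lyapunov exponent. Extrema in the next theorem are over invariant probabilities on $X(H)$.

**Theorem 3.** *Consider a hyperbolic system and a hole with weakly tame boundary.*

*(a) If $\phi$ is Hölder on $\Sigma$ and $P_H(\phi)>\max_\nu\int\phi\,d\nu$, then $\phi$ has finitely many ergodic equilibrium states on $X(H)$, and $H'\mapsto P_{H'}(\phi)$ is Hölder at $H$.*

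*(b) If the map preserves area, the Hausdorff dimension of the survivor set is continuous at $H$. If $\dim J(H)>0$, it is Hölder at $H$.*

*(c) In the Anosov and baker cases, put $E=\min_\nu(\lambda(\nu)-h(\nu))$. If $E<\min_\nu\lambda(\nu)$, then*
$$\lim_{n\to\infty}-\tfrac1n\log\operatorname{area}\{x:f^kx\notin H,\ 0\le k<n\}=E.$$

For toral automorphisms and the baker's map, the hypothesis in (c) says just that the survivor set has positive entropy.

**Theorem 4.** *For the baker's map and a semialgebraic hole defined over $\mathbb Q$, $\dim J(H)$ can be computed to any prescribed accuracy. However, there is a one-parameter semialgebraic family $H_z$, defined over $\mathbb Q$, for which no algorithm decides, given rational $z$, whether $\dim J(H_z)=0$.*

So the one-dimensional structure theory extends to surfaces, but an effective classification of critical holes does not.

**Method.** A curve is one-dimensional, so an orbit passing very near $\partial H$ cannot choose its past and future independently. Close approaches therefore cost entropy. This leaves many times across which no close approach is felt, and at those times surviving orbits can be spliced.

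The strategy of showing that obstructions to splicing carry less entropy comes from Hofbauer, Buzzi and Climenhaga–Thompson. Moreira uses a related splicing. Simulation of machines by planar dynamics goes back to Moore.

## 2. Quoted results

Besides textbook ergodic theory and uniform hyperbolic theory, we use the following. Here $f$ is a $C^2$ surface diffeomorphism, and $d_n(x,y)=\max_{0\le k<n}|f^kx-f^ky|$. By Ruelle's inequality, an ergodic measure of entropy $h>0$ has exponents $\lambda^u\ge h$ and $\lambda^s\le-h$.

**(K)** [K] If $\mu$ is ergodic with positive entropy, every neighbourhood of its support contains horseshoes with entropy greater than $h(\mu)-\varepsilon$, for every $\varepsilon>0$. Also, $h(\mu)$ is the limit as $\delta\to0$ of the exponential growth rate of the least number of $d_n$-balls of radius $\delta$ covering measure $1/2$.

**(LY)** [LY] For such $\mu$ and $*\in\{u,s\}$, there is a measurable partition with conditional measures $\mu_x^*$ having the following properties for almost every $x$. The measure $\mu^*_x$ lives on a compact embedded $C^1$ arc tangent to $E^*(x)$ at $x$, and
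$$\lim_{r\to0}\frac{\log\mu_x^*(B(x,r))}{\log r}=\frac{h(\mu)}{|\lambda^*|}.$$

**(S)** [S] For $0<\chi<h_{\rm top}(f)$, there are a Markov shift $\Sigma$ on a countable locally finite graph and a Hölder map $\pi:\Sigma\to M$ with $\pi\sigma=f\pi$. Projection preserves the entropy of invariant measures, and every ergodic measure of entropy greater than $\chi$ has an ergodic lift.

**(S′)** Fix $\chi_1>\chi$. Let $\Lambda(K,\zeta)$ consist of the points whose Oseledets splitting satisfies
$$\|Df^j|E^s(f^nx)\|,\ \|Df^{-j}|E^u(f^nx)\|\le Ke^{-\chi_1j+\zeta|n|}\qquad(n\in\mathbb Z,\ j\ge0).$$
If $\zeta$ is small enough, then for each $K$ there is a finite set $F$ of symbols with this property: for every lift in (S), almost every $\omega\in\pi^{-1}\Lambda(K,\zeta)$ has $\omega_0\in F$.

This is a property of Sarig's construction. Along these orbits the Pesin charts have size at least $c_Ke^{-C\zeta|n|}$, so his tempered chart size is bounded below on $\Lambda(K,\zeta)$. Only finitely many of his double charts exceed a given size, and his Markov cover and its refinement are locally finite. Compare the bornological property in [BCS3].

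**(G)** [G, BS] On an irreducible countable Markov shift, the supremum of the entropies of invariant probabilities is approached on finite subgraphs. If it is finite, a bounded Hölder potential depending only on nonnegative coordinates has at most one equilibrium state.

The remaining three results require $f$ to be $C^\infty$.

**(N)** [N] Entropy is jointly upper semicontinuous in the map, with the $C^\infty$ topology, and the invariant measure.

**(Y)** [Y] Given $\epsilon>0$, there is $\delta>0$ as follows. For every smooth $\gamma:[0,1]^j\to M$, $j=1,2$, there is $C$ such that the preimage of any closed $d_n$-ball of radius $\delta$ is covered by the images of at most $Ce^{\epsilon n}$ maps $\psi:[0,1]^j\to[0,1]^j$ of class $C^1$ satisfying $\|D(f^k\gamma\psi)\|\le1$ for $0\le k<n$.

**(BCS)** [BCS2] Suppose ergodic measures $\mu_k$ converge to $\mu$, and $h(\mu_k)$ and $\lambda^u(\mu_k)$ have positive limits. Then $\mu=(1-\beta)\nu_0+\beta\nu_1$ for some invariant probabilities $\nu_i$ and $0<\beta\le1$, with
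$$\lim h(\mu_k)\le\beta h(\nu_1),\qquad\lim\lambda^u(\mu_k)=\beta\lambda^u(\nu_1).$$
For a non-ergodic measure, $\lambda^u$ denotes the integrated top exponent.

## 3. Cutting and splicing orbits

Let $\Sigma$ be a finite or countable Markov shift, and let $[\omega]_r$ be the cylinder fixing the coordinates in $[-r,r]$. Suppose $\operatorname{diam}\pi[\omega]_r\le C_0\theta^r$, where $0<\theta<1$. Define
$$\rho(\omega)=\min\{r\ge0:d(\pi[\omega]_r,H)\ge\theta^r\},\qquad\rho_k=\rho(\sigma^k\omega),$$
with $\min\emptyset=\infty$. Thus $\rho$ measures how much of $\omega$ must be read to certify that $\pi\omega$ avoids the hole. For a constant $C_2$,
$$\rho(\omega)\le r\ \Longrightarrow\ d(\pi\omega,H)\ge\theta^r,\tag{1}$$
$$\rho(\omega)>r\ \text{ and }\ d(\pi\omega,M\setminus H)\le\theta^r\ \Longrightarrow\ d(\pi\omega,\partial H)\le C_2\theta^r.\tag{2}$$
For (2), join nearby points of $H$ and its complement by a short path.

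Whether $\rho\le r$ depends only on the coordinates in $[-r,r]$. The two lemmas below use only this property, so they also apply to $\min(\rho,R)$.

Fix $N\ge1$. Call $n$ an *$N$-cut* of $\omega$ if
$$\rho_k\le N+|k-n|\quad\text{for all }k\in\mathbb Z.$$
A *bridge of length $\ell\ge1$* is an admissible word indexed by $[-N,\ell+N]$ such that:

1. $\rho_k\le N+\min(k,\ell-k)$ for $0\le k\le\ell$;
2. for each $0<n<\ell$, some $k\in[0,\ell]$ has $\rho_k>N+|k-n|$.

Condition 1 depends only on the word. When it holds, the word determines these $\rho_k$, so condition 2 makes sense.

Form a graph $\mathcal G_N$ whose vertices are the admissible words of length $2N+1$. Each bridge is an edge from its initial word to its terminal word. Paths are read by overlapping consecutive bridges in $2N+1$ symbols. Subdividing each edge into $\ell$ steps gives a countable Markov shift $\Sigma_N$, with a one-block map to $\Sigma$.

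**Lemma 1.** *This map is a bijection onto the sequences whose $N$-cuts are unbounded in both directions. The cuts are exactly the junctions between bridges.*

*Proof.* Let $a<b$ be consecutive cuts. They give condition 1 on $[a,b]$. If $a<n<b$, they also give $\rho_k\le N+|k-n|$ for $k\notin[a,b]$. Since $n$ is not a cut, condition 2 follows.

Conversely, in a concatenation of bridges, condition 1 bounds $\rho_k$ by $N$ plus the distance to the nearest junction. So every junction is a cut. Condition 2 excludes other cuts. ∎

Likewise, a finite path is determined by its word. By (1), the image of $\Sigma_N$ consists of surviving orbits. An ergodic measure for which $0$ is an $N$-cut with positive probability lifts isomorphically to an irreducible component of $\Sigma_N$.

Call $[k-r,k+r]$ an *undecided window* if $r\ge N$ and $\rho_k>r$.

**Lemma 2.** *(a) Let $\nu$ be ergodic, and suppose $0$ fails to be an $N$-cut with probability at least $\tau>0$. Almost surely, for all large $n$, the interval $[0,n)$ contains disjoint undecided windows of total length at least $\tau n/3$.*

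*(b) A bridge of length $\ell\ge4N+5$ contains disjoint undecided windows occupying at least a third of its word.*

*Proof.* If $n$ is not a cut, choose $k$ with $\rho_k>r:=N+|k-n|$. This gives an undecided window containing $n$. Also, every finite family of intervals has a disjoint subfamily covering at least half its union: take alternate members of a minimal subcover.

For (a), choose $T$ such that $0$ lies in an undecided window inside $[-T,T]$ with probability greater than $2\tau/3$. Then apply the ergodic theorem.

For (b), the windows supplied by condition 2 cover $(0,\ell)$, and by condition 1 they lie inside the word. Finally, $(\ell-1)/2\ge(\ell+2N+1)/3$. ∎

A *pattern* in $[0,n)$ is a family of $p\ge1$ disjoint intervals, each of odd length greater than $2N$. Given $C_1\ge1$ and $\epsilon>0$, all large $N$ satisfy
$$\sum_{\text{patterns}}C_1^{p+1}\le C_1^{n/N}\Big(\sum_{p\le n/2N}\binom np\Big)^2\le e^{2\epsilon n}\quad\text{for all }n.\tag{3}$$

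We also use the following elementary fact.

**(T)** If $x,y$ are within distance $r$ of $S$, and the line $xy$ makes an angle at least $\alpha$ with every chord of $S$, then $|x-y|\le2r/\sin\alpha$.

Indeed, $x-y$ is within $2r$ of a difference of two points of $S$.

## 4. Proof of Theorem 1

Let $\mu$ be ergodic with positive entropy. Write $U_r(S)$ for the $r$-neighbourhood of $S$.

**Lemma 3.** *There are a set $G$ of positive measure and constants $\eta,\delta,C>0$ such that $\mu(G\cap U_r(S))\le Cr^\delta$ for every $\eta$-flat $S$ and every $r>0$.*

*Proof.* Choose a pair of distinct lines $(V^u,V^s)$ in the support of the distribution of $(E^u,E^s)$. Let their angle be $10\eta$. On a set of positive measure, each $E^*$ is within $\eta/2$ of $V^*$.

Restrict this set to make the estimates in (LY) uniform, and then intersect it with a sufficiently small ball. We obtain a set $G$ of positive measure such that, for $x\in G$ and $*\in\{u,s\}$:

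- $\mu_x^*(B(x,r))\le Cr^\delta$ for all $r>0$;
- for $\mu_x^*$-almost every $y\in G$, the line $xy$ is within $\eta$ of $V^*$.

Let $S$ be $\eta$-flat. One of the two lines $V^*$ makes an angle at least $4\eta$ with all chords of $S$. Put $A=G\cap U_r(S)$. If $x\in A$, then by (T), $\mu_x^*$-almost all of $A$ lies within $2r/\sin3\eta$ of $x$. So almost every conditional measure gives $A$ mass at most $C'r^\delta$. Integrating proves the lemma. ∎

**Part (a).** There is $L>1$ such that $f^{-1}$ is $L$-Lipschitz and sends every $t$-flat set to an $Lt$-flat set. To see this, extend $f^{-1}$ to a compactly supported $C^2$ map $g$ of the ambient space. For $x,y,z$ in a $t$-flat set, with $x\neq y$,
$$\frac{gx-gy}{|x-y|}=Dg(z)\frac{x-y}{|x-y|}+O(t).$$
These vectors agree up to sign and $O(t)$, and their lengths are bounded below.

Write $\partial H$ as a union of $O(L^{Ak})$ sets that are $\eta L^{-k}$-flat. Their images under $f^{-k}$ are $\eta$-flat. Lemma 3 gives constants $b,C$ with
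$$\mu\big(G\cap f^{-k}U_r(\partial H)\big)\le Ce^{bk}r^\delta\qquad(k\ge0).$$

Given $\epsilon>0$, choose $0<\kappa<1$ with $b\kappa<\delta\epsilon/2$. The sets
$$B_n=\bigcup_{0\le k\le\kappa|n|}f^{-(n-k)}\Big(G\cap f^{-k}U_{e^{-\epsilon|n|}}(\partial H)\Big),\qquad n\in\mathbb Z,$$
have summable measures, so almost every $x$ lies in only finitely many. By the ergodic theorem, for all large $|n|$ the orbit of $x$ visits $G$ during $[n-\kappa|n|,n]$. Hence
$$d(f^nx,\partial H)\ge e^{-\epsilon|n|}\quad\text{for all large }|n|.$$
Poincaré recurrence then gives $\mu(\partial H)=0$. This proves (a).

**Part (b).** Suppose $\mu$ lives on $J(H)$, and lift it by (S). By (a) and (2), almost surely every $\rho_k$ is finite and $\rho_k=o(|k|)$. Thus $\sup_k(\rho_k-|k|)<\infty$. For some $N$, therefore, $0$ is an $N$-cut with positive probability, and $\mu$ lifts to $\Sigma_N$. Take the disjoint union of these shifts over all $N$ and a sequence $\chi\to0$.

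**Part (c).** By (G), there are ergodic measures on $\Sigma_N$ that use finitely many bridges and have entropy greater than $h(\mu)-\epsilon$. For such a measure $\rho$ is bounded. By (1), its projection has support at positive distance from $H$. Apply (K) to this projection, and take the supremum over $\mu$.

**Part (d).** A horseshoe disjoint from $\overline H$ persists, and still avoids the hole, under small perturbations of $(f,H)$. This gives lower semicontinuity.

Now let $f_k\to f$ in $C^\infty$, and let $H_k$ be $\varepsilon_k$-close to $H$, with $\varepsilon_k\to0$. Any limit of invariant measures on the corresponding survivor sets gives zero mass to each open set $H^{-\varepsilon}$. It therefore lives on $J(H)$. Upper semicontinuity follows from (N). ∎

## 5. Proof of Theorem 2

Write $J=J(H)$ and $h=h(f,H)>0$. Call a measure on $J$ *maximal* if its entropy is $h$. Such measures exist by (N). Fix Sarig's coding with $\chi=h/3$, and take $\chi_1=h/2$ in (S′). Let $L$ be a Lipschitz constant for $f^{\pm1}$.

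**Lemma 4.** *There is $N$ such that, for every ergodic lift of a maximal measure, $0$ is an $N$-cut with probability greater than $1/2$.*

*Proof.* Choose $0<c<1$ with $L^c\theta<1$. Put $a=ch/4$ and $\epsilon=a/30$. Choose $\delta$ in (Y) for both $f$ and $f^{-1}$. For some $C_1\geq 1$ and all $n$, the set $J$ is covered by $C_1e^{(h+\epsilon)n}$ sets of $d_n$-diameter at most $\delta/2$.

Let
$$K_r=\{x\in J:d(x,\partial H)\le C_2\theta^r\},\qquad m=\lfloor cr\rfloor.$$
For large $r$, each $x\in K_r$ has a point $x'\in\partial H$ whose orbit stays within $\delta/4$ of its own at times $|k|\le m$.

Consider one boundary arc. By (Y) and a bounded subdivision, the parameters of these points $x'$ are covered by $O(e^{(h+2\epsilon)m})$ intervals whose images have diameter at most $\delta/2$ at times $0,\dots,m$. There is a second such family for times $-m,\dots,0$.

The endpoints of both families cut the parameter interval into only $O(e^{(h+2\epsilon)m})$ points and intervals. Here the two counts add rather than multiply, because the boundary is one-dimensional. Each piece containing a parameter of some $x'$ lies in an interval of each family.

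Thus $K_r$ is covered by $O(e^{(h+2\epsilon)m})$ sets with diameter at most $\delta$ at all times $|k|\le m$. Refining for the remaining times $|k|\le r$ multiplies this count by $O(e^{2(h+\epsilon)(r-m)})$. For large $r$, the total is
$$O\big(e^{2(h+\epsilon)r-hm}\big)\le e^{(h-a)(2r+1)}.\tag{4}$$

Choose $N$ so that (3) holds and (4) holds for $r\ge N$. Suppose the conclusion fails for a lift of a maximal measure $\mu$. By Lemma 2(a), with probability tending to one, $[0,n)$ contains a pattern of undecided windows of total length at least $n/6$. By (2), the orbit lies in $K_r$ at the centre of each window of radius $r$.

Use (4) on the windows and the covering of $J$ on the gaps. Summing over patterns, we cover these points by
$$e^{(h+3\epsilon-a/6)n}$$
sets of $d_n$-diameter at most $\delta$. By (Y) with $j=2$, passing to any smaller fixed diameter costs a factor $O(e^{\epsilon n})$. Now (K) gives $h(\mu)\le h+4\epsilon-a/6<h$, a contradiction. ∎

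The next lemma follows the approach of [BCS3].

**Lemma 5.** *Let $\mu_k$ be a convergent sequence of ergodic maximal measures, and let $\zeta>0$. There is $K$ such that $\mu_k(\Lambda(K,\zeta))\ge1/2$ for all large $k$.*

*Proof.* By (N), the limit $\mu$ is maximal. Almost all its ergodic components are then maximal, so $\lambda^u\ge h$ and $\lambda^s\le-h$ almost everywhere.

Apply (BCS) along any subsequence on which the exponents converge. The measure $\nu_1$ lives on $J$, so $h\le\beta h$ and $\beta=1$. Hence $\lambda^u(\mu_k)\to\lambda^u(\mu)$.

Lift $\mu_k$ to the projective tangent bundle using $E^u$. Any limit is an invariant lift of $\mu$, so it lives on $E^u\cup E^s$. Its integral of $\log\|Df|_E\|$ is $\lambda^u(\mu)$, so it lives on $E^u$. Thus the unstable lifts converge to the unstable lift of $\mu$. Using $f^{-1}$ gives the same conclusion for the stable lifts.

Choose $\kappa>0$ with $8\kappa(h+\log L)\le\min(\zeta,h/4)$. For a sufficiently large fixed $p$, the set
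$$B=\big\{x:\max(\|Df^{-p}|E^u(x)\|,\|Df^p|E^s(x)\|)\ge e^{-3hp/4}\big\}$$
has $\mu(B)<\kappa/2$. Each of the two conditions is closed in the projective bundle, so $\mu_k(B)<\kappa$ for large $k$.

By the maximal ergodic inequality for $f$ and $f^{-1}$, on a set of $\mu_k$-measure at least $1/2$ the orbit visits $B$ at most $8\kappa(T+1)$ times during $[-T,T]$, for every $T$.

Take such a point, and let $n\in\mathbb Z$ and $j\ge0$. Divide the $j$ iterates starting at time $n$ into blocks of length $p$, using the residue class with the fewest visits to $B$. At most $8\kappa(|n|+j+1)/p$ blocks start in $B$, and fewer than $2p$ iterates are left over. So the logarithm of either norm in (S′) is at most
$$-\tfrac34hj+(h+\log L)\big(8\kappa(|n|+j+1)+2p\big)\le-\tfrac12hj+\zeta|n|+\log K,$$
with $K$ independent of $k$. ∎

Suppose there were infinitely many ergodic maximal measures. Take a convergent sequence of distinct ones. By Lemma 5 and (S′), their lifts eventually satisfy $\omega_0\in F$ with probability at least $1/2$, for one finite set $F$. By Lemma 4, each lift gives positive probability to having both $\omega_0\in F$ and an $N$-cut at $0$.

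By local finiteness, only finitely many vertices of $\mathcal G_N$ have central symbol in $F$. So two of the measures lift to the same irreducible component of $\Sigma_N$. Every invariant measure on that component projects to $J$ with the same entropy. Both lifts therefore maximize entropy on the component, contradicting (G). ∎

## 6. Proof of Theorem 3

Besides Hölder continuity, we use two properties of the coding.

1. For some $\theta_1\in(0,1)$ and $K$, every ball of radius $\theta_1^m$ meets the images of at most $K$ cylinders $[\omega]_m$.
2. If $\omega,\omega'$ agree on $(-\infty,0]$, their chord approaches $E^u(\pi\omega)$ uniformly as $|\pi\omega-\pi\omega'|\to0$. The same holds for $[0,\infty)$ and $E^s$.

Property 2 follows from the stable manifold theorem. Property 1 is immediate for the baker's map and for horseshoes with disjoint Markov rectangles. For toral automorphisms, the cylinders are parallelograms with disjoint interiors and comparable, exponentially small sides. Property 1 passes to all Anosov maps of $\mathbb T^2$ by the bi-Hölder conjugacy with a linear map.

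### Part (a)

By Sinai's lemma we may assume that $\phi$ depends only on nonnegative coordinates. Subtract a constant so that $P_H(\phi)=0$. Then $\max_\nu\int\phi\,d\nu=-b<0$.

For a word $w$, let $W(w)$ be the supremum of $\exp\sum_{i<|w|}\phi\circ\sigma^i$ on its cylinder. Bounded distortion gives a constant $D$ such that
$$D^{-j}\prod_{i=1}^j W(w_i)\le W(w_1\cdots w_j)\le\prod_{i=1}^j W(w_i)\tag{5}$$
for admissible concatenations. Write $P(Z)$ for the pressure of $\phi$ on a subshift $Z$. Put
$$X_R=X(H^{\theta^R}),\qquad Y_R=X(H^{-\theta^R}),\qquad Y_\infty=X(H).$$

Fix $0<c<1$ with $\theta_1^c>\theta$, and put $a=cb/4$ and $\epsilon=a/18$. The sets $Y_R$ decrease to $X(H)$. By compactness and upper semicontinuity of entropy, some $Y=Y_{R_0}$ has pressure less than $\epsilon$ and all invariant averages of $\phi$ less than $\epsilon-b$. Its words therefore satisfy
$$\sum_{|w|=n}W(w)\le C_1e^{\epsilon n},\qquad W(w)\le C_1e^{(\epsilon-b)|w|}.\tag{6}$$

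**Step 1: words near the boundary have small weight.** Call a word of $Y$, indexed by $[-r,r]$, *critical* if the image of its cylinder comes within $C_2\theta^r$ of $\partial H$. We claim that, for large $r$,
$$\sum_{w\text{ critical},\ |w|=2r+1}W(w)\le e^{-a(2r+1)}.\tag{7}$$

Let $10\alpha$ be the least angle between $E^u$ and $E^s$. Choose $\eta\le\alpha$ so that, at distances at most $3\eta$, the line fields vary by at most $\alpha$ and the chords in property 2 are within $\alpha$ of the corresponding field.

Write $\partial H$ as a finite union of $\eta$-flat sets $S$. We need only those within $\eta$ of some $z\in\pi\Sigma$. One of $E^u(z),E^s(z)$ makes an angle at least $4\alpha$ with every chord of $S$. Suppose it is $E^u(z)$; the other case is symmetric.

Let $\omega,\omega'$ agree on $[-r,0]$, with both images within $C_2\theta^r$ of $S$. Let $\omega''$ have the past of $\omega$ and the future of $\omega'$. Then $|\pi\omega''-\pi\omega'|=O(\theta^r)$. For large $r$, the chord from $\pi\omega$ to $\pi\omega''$ is within $2\alpha$ of $E^u(z)$. By (T),
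$$|\pi\omega-\pi\omega'|=O(\theta^r)\le\theta_1^m,\qquad m=\lfloor cr\rfloor.$$
So, given $S$ and the coordinates $[-r,0]$, there are at most $K$ choices for the coordinates $[1,m]$. By (5) and (6), the sum in (7) is $O(e^{\epsilon(2r+1)-bm})$. This proves (7).

**Step 2: finitely many equilibrium states.** Fix $N$ so that (3) holds and (7) holds for $r\ge N$. Call a word of $Y$ *bad* if some pattern of critical subwords occupies at least a third of it. By (3) and (5)–(7),
$$\sum_{w\text{ bad},\ |w|=n}W(w)\le e^{(3\epsilon-a/3)n}=e^{-an/6}.\tag{8}$$

For $R_0\le R\le\infty$, define cuts and bridges using $\min(\rho,R)$. By (2), every undecided window in $Y_R$ carries a critical word. If an ergodic measure $\nu$ on $Y_R$ has no cuts, its typical long words are bad by Lemma 2(a). The Shannon–McMillan–Breiman and Birkhoff theorems, with (8), then give
$$h(\nu)+\int\phi\,d\nu\le-a/6.$$
Since $P(Y_R)\ge0$, every ergodic equilibrium state on $Y_R$ has cuts.

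The graph $\mathcal G_N$ now has a finite number $q$ of vertices, hence finitely many irreducible components. Taking $R=\infty$ and applying (G) proves finiteness.

**Step 3: Hölder continuity.** Let $R$ be large and finite, and keep only the bridges that occur in $Y_R$. All constants below are independent of $R$.

For a path $p$ of total length $|p|$, let $W(p)$ be the weight of its word on $[0,|p|)$. Define its *$t$-weight* to be $W(p)e^{-t|p|}$. By Lemma 2(b) and (8), bridges of length $\ell$ have total weight $O(e^{-a\ell/6})$.

Call a bridge *short* if $\ell<R-N$, and *long* otherwise. In a short bridge the truncation of $\rho$ has no effect. By (1), every bi-infinite concatenation of short bridges lies in $X_R$.

Let $z_n$ be the total weight of the closed paths of total length $n$, based at a given vertex, that use only short bridges. Concatenating $j$ of them gives distinct words of $X_R$, of total weight at least $(z_n/D)^j$. Letting $j\to\infty$ gives
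$$z_n\le De^{nP(X_R)},\tag{9}$$
where $P(\emptyset)=-\infty$.

Set
$$s=e^{-aR/(24q)},\qquad t=\max\{P(X_R)+s,\,-a/12\}.$$
All bridges together have $t$-weight $O(1)$, and the long ones have $t$-weight $O(e^{-aR/12})$. By (9), closed paths of short bridges, including empty paths, have total $t$-weight $O(1/s)$.

Every path splits into at most $q$ closed paths separated by single edges: repeatedly cut at the last visit to the current vertex. Thus all paths of short bridges have total $t$-weight $O(s^{-q})$. Since $s^{-q}e^{-aR/12}\to0$, summing over the number of long bridges gives
$$\sum_pW(p)e^{-t|p|}<\infty\tag{10}$$
for large $R$.

This implies $P(Y_R)\le t$. Otherwise, take an ergodic equilibrium state $\nu$ on $Y_R$. By Step 2 and the two ergodic theorems, a set of sequences of positive measure would begin with infinitely many paths $p$ satisfying $\nu[p]\le W(p)e^{-t|p|}$. This contradicts (10) and Borel–Cantelli.

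Since $P(Y_R)\ge0$, we conclude that
$$P(Y_R)-P(X_R)\le e^{-aR/(24q)}.$$
If $H'$ is $\theta^R$-close to $H$, both $X(H')$ and $X(H)$ lie between $X_R$ and $Y_R$. This proves (a).

### Part (b)

Let $\varphi=\log\|Df|E^u\|\circ\pi$, with Birkhoff sums $S_n\varphi$. For any hole with nonempty survivor set, let $s(H)\ge0$ solve $P_H(-s\varphi)=0$. Then
$$\dim J(H)=2s(H).$$

The lower bound is Young's formula $\dim\pi_*\nu=2h(\nu)/\lambda(\nu)$ [Yo], applied to an ergodic equilibrium state. For the baker's map this formula is the Shannon–McMillan–Breiman theorem.

For the upper bound, fix $t>s(H)$. The sum of $e^{-tS_{|w|}\varphi}$ over all surviving words converges. So there are $O(r^{-t})$ surviving words with expansion comparable to $1/r$. By area preservation and bounded distortion, one such past word and one such future word specify a set of diameter $O(r)$. These $O(r^{-2t})$ sets cover $J(H)$.

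The functions $t\mapsto P_{H'}(-t\varphi)$ have slopes at most $-\lambda_0$, where $\lambda_0>0$ is the least unstable exponent of the system. If $s(H)>0$, part (a) applies to $-s(H)\varphi$ and gives Hölder continuity of the zero. If $s(H)=0$, then $s(H')\le h_{\rm top}(X(H'))/\lambda_0\to0$ by upper semicontinuity of entropy. If $X(H)$ is empty, it stays empty by compactness.

### Part (c)

Take $\phi=-\varphi$, so that $P_H(\phi)=-E$ and (a) applies. By the Bowen–Ruelle volume lemma, the image of a forward cylinder $[w]$ has area comparable to $W(w)$. Cylinders of equal length overlap in null sets. Let $M_n$ be the set of points surviving at times $0,\dots,n-1$.

Fix $j$. By compactness, in the itinerary of a point of $M_n$, every subword of length $j$ occurs in $X(H)$, apart from a bounded number near the two ends. Splitting into such subwords and then letting $j\to\infty$ gives
$$\limsup \tfrac1n\log\operatorname{area}M_n\le P_H(\phi).$$

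Conversely, for each $R$ there is $k$ such that $\pi[\omega_{-k}\cdots\omega_{n+k}]\subset M_n$ for all $\omega\in X_R$, up to null sets. Hence the lower limit is at least $P(X_R)$. By (a), this tends to $P_H(\phi)$. ∎

## 7. Proof of Theorem 4

For the baker's map, $\dim J(H)=2h_{\rm top}(X(H))/\log2$.

**Computability.** Divide the square into closed dyadic squares of side $2^{-r}$. Allowing only squares disjoint from $H$ defines a subshift of finite type inside $X(H)$. Allowing all squares not contained in $H$ defines one containing $X(H)$. Both can be constructed by Tarski's decision procedure, and their entropies are computable. By Theorem 3(b), the difference between these entropies tends to zero.

**A machine.** By Minsky's theorem [M], there is a two-counter machine for which halting from counters $(n,0)$ is undecidable. We represent it using finitely many states and one positive integer $a$. The counters are the exponents of $2$ and $3$ in $a$. Each transition will impose a relation
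$$pa'=qa+e,\qquad1\le p\le5,\quad0\le q\le5,\quad e\in\mathbb Z.\tag{11}$$

For $k\in\{2,3\}$, an increment is $a'=ka$ and a decrement is $ka'=a$. The zero branch of a test consists, for each $0<e<k$, of the two steps $ka'=a+e$ and $a''=ka'-e$, through its own auxiliary state.

After each instruction, multiply $a$ by $5$. Finally, add two distinct restart transitions from the halting state to the initial state, both imposing $a'=2^n$.

The exponent of $5$ increases after each instruction, so every cycle of configurations must use a restart. If the machine does not halt from $(n,0)$, there is therefore no cycle. If it halts, there are two distinct cycles of equal length through the same configuration.

**The hole.** Regard the states and transitions as letters, numbered $i=1,2,\dots$. Encode them by binary words of a common length $\ell>10$, of the form
$$cc\,0\,1^{i+4}\,0\cdots0\,cc,$$
where $c=0$ for states and $c=1$ for transitions. Permit a state to be followed by itself or by an outgoing transition. Require a transition to be followed by its target state.

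The runs of at least five ones identify the letters and their positions. So the permitted binary sequences form a subshift of finite type, with a locally determined parsing. A run of $a$ copies of a state represents the register value $a$.

Put $B=2^\ell$. Suppose a transition $t:i\to j$ begins at coordinate $0$, between runs of lengths $a$ and $a'$. Let $x_t$ be the coordinate of the future $tjjj\cdots$, and let $y_i$ be that of the past $\cdots iii$. Both are rational. State words begin and end with $00$, while transition words begin and end with $11$. Hence
$$U:=B(x-x_t)\in[\tfrac12,1]B^{-a'},\qquad V:=y-y_i\in[\tfrac12,1]B^{-a}.$$
Since $B>2^{p+q}$, relation (11) is equivalent to
$$2^{-p}B^{-e}V^q\le U^p\le2^qB^{-e}V^q.\tag{12}$$

Take the closed dyadic squares corresponding to sufficiently long permitted central words. Whenever a transition begins at $0$, intersect the square with (12). Let the hole be the complement of the union of the resulting sets. Only the restart constraints depend on $n$, through $z=B^{-2^n}$. This defines the family $H_z$.

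A sequence that is not eventually constant in either direction projects off all dyadic lines. It therefore survives exactly when it is permitted and satisfies all the constraints.

If the machine halts, free concatenation of the two cycles gives positive entropy. Conversely, a typical sequence for a surviving ergodic measure of positive entropy is not eventually periodic in either direction. It encodes a bi-infinite path of configurations. There are countably many configurations, so Poincaré recurrence forces one to repeat, giving a cycle.

Thus $\dim J(H_z)>0$ exactly when the machine halts from $(n,0)$. ∎

## 8. Sharpness and remaining questions

**Lipschitz boundaries do not suffice in Theorem 3.** Let $C=\{\sum_{n\ge1} a_n8^{-n}:a_n\in\{0,1\}\}$. The finite nonzero slopes of chords of $C\times C$ lie in $\bigcup_k\pm8^k[3/4,4/3]$. They omit an interval, so $C\times C$ lies on a Lipschitz graph in rotated coordinates.

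The binary sequences supported on a single residue class modulo $3$ therefore project into three Lipschitz graphs. Let $H$ be the complement of these graphs. Its survivor set has entropy at least $\frac13\log2$, but every $H^\varepsilon$ is the whole square.

**Theorem 1 fails in dimension three.** Take the product of a hyperbolic toral automorphism and an orientation-preserving circle diffeomorphism whose only fixed point is $0$. The hole $\mathbb T^2\times(0,\frac12)$ leaves positive entropy, while every $H^\varepsilon$ leaves nothing.

**The hypothesis in Theorem 3(c) cannot be dropped.** If $H$ is the complement of a fixed point, then $E$ is finite but almost every point escapes immediately.

Two natural questions remain open here. One is whether Theorem 4's undecidability persists for polygonal or convex holes. The other is the exact least area of a convex hole that leaves dimension zero for the baker's map.
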